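\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Heis}{Heis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
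\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\adm}{\textup{(adm)}}
\newcommand{\cpt}{\textup{(cpt)}}
\newcommand{\prp}{\textup{(prop)}}

\title[Admissible restrictions of holomorphic discrete series]{Admissible restrictions of\\ holomorphic discrete series and\\ moment maps of algebraic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction of a holomorphic discrete series representation to an arbitrary algebraic subgroup, reductive or not.
We prove that it is discretely decomposable with finite multiplicities if and only if the moment map of the associated coadjoint orbit is weakly proper.
This is the first assertion of Duflo's conjecture for these representations.
We also characterize the subgroups with this property in terms of their Lie algebras, and determine the branching law for each of them.
\end{abstract}
\maketitle
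\tableofcontents

\section{Introduction}
The orbit method predicts that the restriction of an irreducible unitary representation to a subgroup can be read off from the projection of a coadjoint orbit.
Representations on spaces of holomorphic functions are a natural class in which to test this prediction for subgroups that are not reductive.

Let $G$ be a connected semisimple Lie group with finite center such that $D=G/K$ is a bounded symmetric domain.
Let $\pi$ be a holomorphic discrete series representation of $G$, for instance the Bergman space of $D$, and let $\cO_\pi\subset\fg^*$ be the coadjoint orbit through its Harish-Chandra parameter.
By an \emph{algebraic subgroup} we mean a connected subgroup $H\subset G$ whose Lie algebra is algebraic.
The moment map of its action on $\cO_\pi$ is the restriction map
\begin{align*}
p:\cO_\pi\rightarrow\fh^*.
\end{align*}

Arashi \cite{Ar} compared representations with orbit geometry for the two-step nilpotent groups $G^W=U\rtimes W$ acting on a quasi-symmetric Siegel domain.
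He proved that the Bergman space is multiplicity-free under $G^W$ exactly when the orbits are coisotropic, that is, when the reduced spaces have dimension zero.
The spectrum of these groups is continuous.
We take up the companion question for all algebraic subgroups of $G$: when is $\pi|_H$ \emph{admissible}, that is, a direct sum of irreducible representations with finite multiplicities?

Duflo proposed an answer for every discrete series representation of a real almost algebraic group (see \cite[Conjecture 1.1]{LOY}).
Let $\Upsilon\subset\fh^*$ be the set of strongly regular elements (Sect.~\ref{sub:adm}).
The map $p$ is called \emph{weakly proper} if every compact subset of $p(\cO_\pi)\cap\Upsilon$ has a compact preimage.
The first assertion of Duflo's conjecture is that $\pi|_H$ is admissible if and only if $p$ is weakly proper.
The other assertions locate the orbits of the constituents in $p(\cO_\pi)$ and express their multiplicities through reduced spaces.

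For reductive $H$, admissibility and its relation to the properness of $p$ were studied by Kobayashi \cite{Ko}, Duflo and Vargas \cite{DV}, and Paradan \cite{Pa1,Pa2}.
For nonreductive $H$, the results known to us concern solvable ambient groups \cite{Kou} or particular subgroups.
These include the Iwasawa subgroup of a Hermitian group \cite{RV}, Borel subgroups of $SU(2,1)$ \cite{Li}, and minimal parabolic subgroups of $Spin(N,1)$ \cite{LOY}.
Our main theorem has no restriction on the rank of $G$ or on the structure of $H$.

\begin{theorem}[see Theorem \ref{th:general} and Lemma \ref{lem:sr}]\label{th:main}
For a holomorphic discrete series representation $\pi$ of $G$ and an algebraic subgroup $H\subset G$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi|_H$ is admissible;
\item $p:\cO_\pi\rightarrow\fh^*$ is weakly proper;
\item $p$ is proper as a map onto its image;
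\item Almost every point of $D$ lies in a compact fiber of the moment map of $H$ for the Bergman metric;
\item $H$ is aligned in the sense of Definition \ref{def:aligned}.
\end{enumerate}
\end{theorem}

The condition (v) involves only Lie algebras and the invariants of one compact group.
For reductive $H$, it says that a maximal compact subgroup of $H$ has no nonconstant invariant polynomial on the tangent space of $D$ at a fixed point.
For nonreductive $H$, it says that $\fh$ lies in a maximal parabolic subalgebra, contains the center $U$ of its nilradical, and acts on $U$ as the full automorphism algebra of a symmetric cone.
In addition, the stabilizer of a point of the dual cone must satisfy a condition of the same kind in a smaller group.
Since (iv) and (v) do not involve $\pi$, we obtain the following corollary.

\begin{corollary}
If one holomorphic discrete series representation of $G$ is admissible under $H$, then so are all the others for the same complex structure on $D$.
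\end{corollary}

Our proof treats the representation and the moment map by a single induction.
The inductive step is the decomposition into Fock spaces over a symmetric cone, which underlies Gindikin's formula for the Bergman kernel and the analysis in \cite{Ar}.
This step introduces a Weil representation and a real subspace $W$ of a symplectic vector space, as in the definition of $G^W$.
We therefore prove the theorem for groups of the form $H\ltimes\Heis(W)$.
The main task is to show that admissibility and generic compactness of the fibers each force the rigid structure in (v).

The induction also reduces the branching law to a problem for a compact group.
For aligned $H$, we construct in Sect.~\ref{sect:branching} a finite-dimensional unitary representation $N_H$ of a maximal compact subgroup $K_H\subset H$.
We may assume $K_H\subset K$, and we denote the symmetric algebra by $S(\cdot)$.

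\begin{theorem}[see Sect.~\ref{sub:branching}]\label{th:main2}
Let $H$ be aligned.
There are mutually inequivalent irreducible square-integrable representations $\sigma_\delta$ of $H$, indexed by a subset of $\widehat{K_H}$, with the following property.
For every holomorphic discrete series representation $\pi$ with lowest $K$-type $E$, one has
\begin{align*}
\pi|_H\simeq\bigoplus_\delta\dim\Hom_{K_H}\bigl(\delta,S(N_H)\otimes E\bigr)\,\sigma_\delta.
\end{align*}
In particular, if $\dim E=1$, then $\pi|_H$ is multiplicity-free if and only if $S(N_H)$ is.
\end{theorem}

This contains the formula of Jakobsen and Vergne \cite{JV} for admissible restrictions to reductive subgroups and the formula of Rossi and Vergne \cite{RV} for the Iwasawa subgroup; the latter is used in the proof.
The method of \cite{JV} is expansion along a complex orbit, whereas an aligned subgroup need not have any complex orbit (Example \ref{ex:ball}).
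We do not treat nonholomorphic discrete series.
Nor do we identify the multiplicities above with indices of reduced spaces, so the remaining assertions of Duflo's conjecture are not proved here.

The paper is arranged as follows.
Sect.~\ref{sect:prelim} collects the known results that we use.
In Sect.~\ref{sect:parabolic}, we restrict representations and Hamiltonian spaces to a maximal parabolic subgroup.
Sect.~\ref{sect:quadruple} sets up the induction, and Sect.~\ref{sect:reductive} settles the reductive case.
Theorem \ref{th:main} is proved in Sect.~\ref{sect:general}.
Theorem \ref{th:main2} and two examples are given in Sect.~\ref{sect:branching}.

\section{Preliminaries}\label{sect:prelim}
In this section, we fix the notation and state the structural results needed later.

The groups $G$ and $H$ are always connected finite coverings of identity components of real linear algebraic groups, and inclusions between them are algebraic.
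Thus subgroups are closed, and a Lie algebra contains the elliptic, hyperbolic and nilpotent parts of its elements.
We pass to a finite covering whenever a Weil representation requires it.
This affects none of the conditions considered below.

\subsection{Admissibility and strongly regular elements}\label{sub:adm}
A unitary representation is admissible if and only if its commutant is a product of finite-dimensional matrix algebras.
A von Neumann subalgebra of such a product is again such a product.
Hence a representation that is admissible under a subgroup is admissible.
Moreover, every self-adjoint operator in the commutant of an admissible representation has pure point spectrum.

An element $\xi\in\fh^*$ is \emph{strongly regular} if its stabilizer $\fh_\xi$ has minimal dimension and, subject to this, the reductive factor of $\fh_\xi$ has maximal dimension.
These elements form a nonempty invariant Zariski open set $\Upsilon$ \cite{Du}.

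\subsection{Invariant cones and holomorphic discrete series}
Let $G$ be reductive with compact center, and let $\fg=\fk\oplus\fs$ be a Cartan decomposition.
We call $G$ \emph{Hermitian} if we are given an element $z\in[\fs,\fs]$, central in $\fk$, such that $J=\ad z|_{\fs}$ is a complex structure.
Compact groups are included, with $z=0$.
We regard $\fs$ as a complex vector space, and $D=G/K$ as a bounded domain in it.
We identify $\fg^*$ with $\fg$ by an invariant form that is positive on $\fk$ and negative on $\fs$.

Let $\cC$ be the closed convex cone generated by $\Ad(G)z$, and put
\begin{align*}
\cC^\star:=\{\eta\in\fg^*\mid\eta>0\text{ on }\cC\setminus\{0\}\}.
\end{align*}

\begin{theorem}[see \cite{Vi,Ne}]\label{th:cone}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item One has $z\in\cC^\star$, and $G$ acts properly on $\cC^\star$.
Each orbit in $\cC^\star$ is a K\"ahler manifold and fibers holomorphically and equivariantly over $D$.
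\item For $X\in\fs\setminus\{0\}$, the element $\mu_\fs(X):=\frac12[JX,X]$ lies in $\cC\setminus\{0\}$.
\item For $Y\in\cC\cap\fk$, the eigenvalues of $Y$ on $\fs$ lie in $i[0,\infty)$.
\end{enumerate}
\end{theorem}

Suppose that $G_1\subset G$ is stable under the Cartan involution and that $\fg_1\cap\fs$ is a complex subspace.
Averaging the elements in (2) shows that $G_1$ is Hermitian and that its cone is contained in $\cC$.

A \emph{holomorphic discrete series representation} is an irreducible subrepresentation $\pi$ of $L^2(G)$ for which $-i\,d\pi(z)$ is bounded below.
It is realized on the $L^2$ holomorphic sections of a homogeneous Hermitian vector bundle over $D$.
Its $K$-finite vectors form the $K$-module $S(\fs)\otimes E$, where the lowest $K$-type $E$ is the kernel of the lowering operators $\fs^-\subset\fs_\C$.
One has $-i\,d\pi(Y)\geq0$ for $Y\in\cC$.
The orbit $\cO_\pi$ lies in $\cC^\star$, and its stabilizers are tori (see \cite{Kn,Ne}).

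Let $\mathcal H(G)$ be the class of nonzero finite direct sums of such representations.
For $\pi\in\mathcal H(G)$, we let $E$ denote the sum of the lowest $K$-types.
An \emph{Iwasawa subgroup} is the factor $AN$ of an Iwasawa decomposition.

\begin{theorem}[\cite{RV}]\label{th:RV}
The restriction of $\pi\in\mathcal H(G)$ to an Iwasawa subgroup is the sum of $\dim E$ copies of an irreducible representation that does not depend on $\pi$.
\end{theorem}

The geometric counterpart of $\mathcal H(G)$ is the following class.

\begin{definition}
A \emph{positive $G$-space} is a nonempty Hamiltonian $G$-manifold $M$ such that $M/G$ is compact and the moment map $\mu$ takes values in $\cC^\star$.
\end{definition}

The action on a positive space is proper by Theorem \ref{th:cone}(1).
Examples are $\cO_\pi$ and the domain $D$ with its Bergman metric.

\subsection{Symplectic modules}
For a real symplectic vector space $(V,\omega)$, let $\varpi_V$ be the Schr\"odinger--Weil representation of $\widetilde{Sp}(V)\ltimes\Heis(V)$.
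The moment map of $Sp(V)$ is given by $\mu_V(v)(X)=\frac12\omega(Xv,v)$.

For a subspace $W\subset V$, let $W^\omega$ be its orthogonal and $\Heis(W)$ its preimage in $\Heis(V)$.
The von Neumann algebras generated by $\Heis(W)$ and by $\Heis(W^\omega)$ are commutants of each other.

When a compact group acts on $V$, we choose an invariant complex structure $J_V$ compatible with $\omega$, so that $\omega(J_Vv,v)>0$ for $v\neq0$.
The resulting complex module is unique up to isomorphism.
The polynomial vectors of $\varpi_V$ then form the module $S(V)\otimes\chi_V$, where $\chi_V=\det_V^{1/2}$.
In this convention, $\mu_\fs$ is the moment map of the unitary $K$-module $\fs$.

We call a symplectic $G$-module $V$ \emph{positive} if $\omega(Yv,v)\geq0$ for all $Y\in\cC$ and $v\in V$.

\subsection{Maximal parabolic subgroups}
Let $G$ be Hermitian and $\fp$ a maximal proper parabolic subalgebra with Levi subalgebra $\fl$.
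Let $P$ be the corresponding connected subgroup and $N_P$ its unipotent radical.
The next theorem summarizes the realization of $D$ as a Siegel domain of the third kind.

\begin{theorem}[see {\cite{WK}, \cite[Chapter III]{Sa}, \cite[Chapter III]{AMRT}}]\label{th:parabolic}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a hyperbolic element $h$ such that $\fp=\fl\oplus V_P\oplus U$ is the sum of the eigenspaces of $\ad h$ for the eigenvalues $0,1/2,1$.
The space $U$ is a simple Euclidean Jordan algebra whose symmetric cone $\Omega$ has closure $\cC\cap U$.
Each $u\in\Omega$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $2h$.
\item One has $\fl=\fg(\Omega)\oplus\fg'$.
Here $\fg'$ centralizes $U$, while $\fg(\Omega)$ contains $h$ and acts on $U$ as the Lie algebra of the linear automorphism group of $\Omega$.
\item For $x$ in the open dual cone $\Omega^*\subset U^*$, the form $\omega_x=\langle x,[\cdot,\cdot]\rangle$ on $V_P$ is nondegenerate.
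The stabilizer of $x$ is $P_x=G^\flat\ltimes N_P$, where $\fg'\subset\fg^\flat\subset\fl$.
The group $G^\flat$ is Hermitian, and its cone $\cC^\flat$ is contained in $\cC\cap\fg'$.
\item One can choose $K$ so that $K^\flat=K\cap G^\flat$ is maximal compact in $G^\flat$ and $\mathfrak q:=\fk_\C\oplus\fs^-$ has the following properties.
It contains the lowering operators $\fs^{\flat-}$ of $G^\flat$ and the annihilation operators $V_P^-\subset(V_P)_\C$ of $\varpi_{V_P}$, and $\fg(\Omega)\subset\mathfrak q+U_\C$.
\item The maximal parabolic subalgebras of $\fg(\Omega)$ are the stabilizers of the proper nonzero faces of $\overline\Omega$.
The normalizer in $\fg$ of the span $U_1$ of such a face is a maximal parabolic subalgebra, for which $U_1$ plays the role of $U$.
\end{enumerate}
\end{theorem}

We fix $x\in\Omega^*$ and equip $V_P$ with $\omega_x$.

\begin{lemma}\label{lem:positive}
The $G^\flat$-module $V_P$ is positive.
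Every positive $G$-module $V$ is the sum $V^{-1/2}\oplus V^0\oplus V^{1/2}$ of eigenspaces of $h$.
For $u\in\Omega$, one has $uV^{-1/2}=V^{1/2}$, and the form $q_u(v)=\omega(uv,v)$ is positive definite on $V^{-1/2}$.
\end{lemma}
\begin{proof}
Take $\eta\in\cC^\star$ with $\eta|_U=x$.
For $Y\in\cC^\flat$ and $v\in V_P$, the polynomial $t\mapsto\eta(e^{t\ad v}Y)$ is nonnegative and of degree at most two.
Its coefficient of $t^2$ is $\frac12\omega_x(Yv,v)$, which gives the first assertion.

On $V$, the form $q_u$ is positive semi-definite with kernel $\ker u$, and it is invariant under $e^{tu}$.
The polynomial curve $e^{tu}v$ is therefore constant modulo $\ker u$, so that $u^2=0$.
Thus $V$ is a sum of trivial and two-dimensional modules for the $\mathfrak{sl}_2$-triple containing $u$, and the remaining assertions follow.
\end{proof}

\section{Restriction to a maximal parabolic subgroup}\label{sect:parabolic}
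In this section, we show that $\mathcal H(G)$ and the class of positive spaces are both stable under passage from $G$ to $G^\flat$.
We then prove two lemmas on moment images for use in Sect.~\ref{sect:reductive}.

\begin{proposition}\label{prop:quantum}
For $\pi\in\mathcal H(G)$, there exists $\pi^\flat\in\mathcal H(G^\flat)$ such that
\begin{align}\label{eq:induced}
\pi|_P\simeq\Ind_{P_x}^P(\pi^\flat\otimes\varpi_{V_P}).
\end{align}
Here $N_P$ acts trivially on $\pi^\flat$, and $U$ acts on $\varpi_{V_P}$ by $e^{ix}$.
The sum of the lowest $K^\flat$-types of $\pi^\flat$ is $E^\flat\simeq E\otimes\chi_{V_P}^{-1}$.
\end{proposition}
\begin{proof}
The representation $\pi|_P$ is contained in a multiple of $L^2(P)$.
Hence the spectral measure of $U$ is absolutely continuous.
It is supported on $\overline{\Omega^*}$ because $\Omega\subset\cC$, so it is concentrated on the single orbit $\Omega^*$.
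Mackey's imprimitivity theorem and the Stone--von Neumann theorem now give \eqref{eq:induced} for some unitary representation $\pi^\flat$.
They also identify the commutants of $\pi|_P$ and $\pi^\flat$.
By Theorem \ref{th:RV}, $\pi^\flat$ has finite length.

The part of $L^2(P)$ over $\Omega^*$ is a multiple of $\Ind_U^Pe^{ix}$.
This has the form \eqref{eq:induced}, with $\pi^\flat$ replaced by a subrepresentation of a multiple of $L^2(G^\flat)$.
Hence the constituents of $\pi^\flat$ are square-integrable.

The element $z^\flat\in\cC^\flat$ commutes with $\fg(\Omega)$.
Therefore the restriction of $\pi$ to $\exp\R z^\flat$ is a multiple of that of $\pi^\flat\otimes\varpi_{V_P}$.
Since $-i\,d\pi(z^\flat)\geq0$, the operator $-i\,d\pi^\flat(z^\flat)$ is bounded below.
Thus $\pi^\flat\in\mathcal H(G^\flat)$.

It remains to determine $E^\flat$.
Let $B\subset P$ be an Iwasawa subgroup of $G$.
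It is transitive on $\Omega^*$, with stabilizer $B^\flat\ltimes N_P$ for an Iwasawa subgroup $B^\flat$ of $G^\flat$.
So $\pi|_B$ and $\pi^\flat|_{B^\flat}$ have isomorphic commutants, and Theorem \ref{th:RV} gives $\dim E^\flat=\dim E$.
It now suffices to construct, for each holomorphic discrete series representation $\rho$ of $G^\flat$ with lowest type $E_\rho$, an injection
\begin{align}\label{eq:injection}
\Hom_P\bigl(\pi,\Ind_{P_x}^P(\rho\otimes\varpi_{V_P})\bigr)\hookrightarrow\Hom_{K^\flat}(E,E_\rho\otimes\chi_{V_P}).
\end{align}

Let $T$ be a nonzero element of the left hand side.
For $w\in E$, the vector $Tw$ is smooth, and hence is a smooth function on $P$ \cite{Po}.
Evaluation at the identity gives a map $T_0:E\rightarrow\rho\otimes\varpi_{V_P}$ that commutes with $K^\flat$ and with $\fs^{\flat-}\oplus V_P^-$.

We claim that $T_0\neq0$.
The space $E$ is $\mathfrak q$-stable, $\fg(\Omega)\subset\mathfrak q+U_\C$, and $U$ acts by scalar multiplication operators.
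Hence the functions $Tw$ $(w\in E)$ satisfy a homogeneous linear system of ordinary differential equations along each one-parameter subgroup generated by $\fg(\Omega)$.
If $T_0=0$, they therefore vanish identically.
This is impossible, since $P$ is transitive on $D$ and so $E$ is cyclic for $P$.

The space $\fs^{\flat-}$ annihilates $E$, and $V_P^-$ acts on $E$ by commuting nilpotent operators.
So $T_0(E)$ contains a nonzero vector annihilated by both, and such a vector lies in $E_\rho\otimes\chi_{V_P}$.
Composing $T_0$ with the orthogonal projection onto this space gives \eqref{eq:injection}.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $M$ be a positive $G$-space.
Then $\mu_U:=\mu|_U$ is a submersion onto $\Omega^*$, and
\begin{align*}
\mu_U^{-1}(x)/U\simeq M^\flat\times V_P
\end{align*}
as Hamiltonian $P_x$-manifolds, where $M^\flat$ is a positive $G^\flat$-space on which $N_P$ acts trivially.
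\end{proposition}
\begin{proof}
The map $\mu_U$ is $P$-equivariant with values in the homogeneous space $\Omega^*$, and $U$ acts freely and properly on $M$.
On the reduced space, $N_P$ acts through $\Heis(V_P)$.
The moment map of $V_P$ is equivariant for the simply transitive action of $V_P$ on $V_P^*$.
This gives the product decomposition, with $M^\flat$ the zero fiber of that moment map.
The moment map of $M^\flat$ is the restriction of $\mu$ to $\fg^\flat$, which is positive on $\cC^\flat\setminus\{0\}$.
Finally, $M^\flat/G^\flat=M/P$ is compact.
\end{proof}

\begin{lemma}\label{lem:triangular}
Let $M$ be a positive $G$-space, and let $\mathfrak b_1$ be a subspace of an Iwasawa subalgebra $\mathfrak b$ with $\mathfrak b_1\cap\cC=\{0\}$.
Then $\mu(M)|_{\mathfrak b_1}=\mathfrak b_1^*$.
\end{lemma}
\begin{proof}
We show by induction on $\dim G$ that $\cC^\star|_{\mathfrak b}$ is a single orbit of $\exp\mathfrak b$.
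This is trivial for compact $G$.
Otherwise choose $\fp\supset\mathfrak b$ with $\dim U=1$, so that $\mathfrak b=\R h\oplus\mathfrak b^\flat\oplus V_P\oplus U$.
Acting successively by $\exp\R h$, $\exp V_P$ and $\exp U$, we move any $\eta\in\cC^\star$ to an element with $\eta|_U=x$, $\eta|_{V_P}=0$ and $\eta(h)=0$.
These conditions are preserved by $\exp\mathfrak b^\flat$, and $\eta|_{\fg^\flat}$ lies in the cone $(\cC^\flat)^\star$.
So the induction hypothesis applies.

It follows that $\mu(M)|_{\mathfrak b_1}=\cC^\star|_{\mathfrak b_1}$.
This is a convex cone with dual cone $\mathfrak b_1\cap\cC=\{0\}$, so it is all of $\mathfrak b_1^*$.
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $m_n\to\infty$ in a positive $G$-space.
Then $|\mu(m_n)|\to\infty$.
The $\fk$-component of any limit point of $\mu(m_n)/|\mu(m_n)|$ equals $\mu_\fs(X)$ for some $X\in\fs\setminus\{0\}$.
\end{lemma}
\begin{proof}
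We use the restricted root system (see \cite[Chapter III]{Sa}).
A maximal abelian subspace of $\fs$ has a basis $h_1,\dots,h_r$, with dual basis $\epsilon_1,\dots,\epsilon_r$, such that the roots are among $\frac12(\pm\epsilon_i\pm\epsilon_j)$ and $\pm\frac12\epsilon_j$.
The sum $U_0$ of the root spaces for $\frac12(\epsilon_i+\epsilon_j)$, $i\leq j$, is a Euclidean Jordan algebra.
It has a Jordan frame $e_1,\dots,e_r$, where $e_j\in\cC$ spans the root space for $\epsilon_j$.
Its closed symmetric cone is $\overline{\cC^\star}\cap U_0$, and each element of this cone is $K$-conjugate to some $\sum t_je_j$ with $t_j\geq0$.
The $\fk$-component of $\sum t_je_j$ is $\mu_\fs(\sum\sqrt{2t_j}\,h_j)$, for a suitable normalization of the $e_j$.

Write $m_n=k_n\exp(\sum_ja_{nj}h_j)m_n'$, where $k_n\in K$, $a_{nj}\geq0$, and $m_n'$ stays in a compact set.
Then $a_n:=\max_ja_{nj}\to\infty$.
The coefficient of $e_j$ in $\mu(m_n')$ is bounded below by a positive constant, because $\mu(m_n')$ stays in a compact subset of $\cC^\star$.
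Hence $|\mu(m_n)|$ is comparable to $e^{a_n}$.
The components of $\Ad(k_n^{-1})\mu(m_n)$ outside $U_0$ are $O(e^{a_n/2})$.
So every limit point is $K$-conjugate to a nonzero element of $\overline{\cC^\star}\cap U_0$, which proves the assertion.
\end{proof}

\section{Subgroups extended by Heisenberg groups}\label{sect:quadruple}
In this section, we introduce the objects on which the induction is carried out.
We prove two necessary conditions (Lemmas \ref{lem:invariant} and \ref{lem:normalizer}) and the reduction step (Proposition \ref{prop:reduction}).

A \emph{quadruple} $\sQ=(G,V,H,W)$ consists of a Hermitian group $G$, a positive $G$-module $V$, an algebraic subgroup $H\subset G$, and an $H$-invariant subspace $W\subset V$.
Put $H^W:=H\ltimes\Heis(W)$.
Given $\pi\in\mathcal H(G)$ and a positive $G$-space $M$, this group acts on $\pi\otimes\varpi_V$ and on $M\times V$.
Its moment map is
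\begin{align*}
\Phi:M\times V\rightarrow\fh^*\times W^*,\quad\Phi(m,v)=\bigl((\mu(m)+\mu_V(v))|_\fh,\ \omega(\cdot,v)|_W\bigr).
\end{align*}
We consider the following conditions:
\begin{itemize}[leftmargin=4em]
\item[\adm] $\pi\otimes\varpi_V$ is admissible under $H^W$;
\item[\cpt] Almost every point of $M\times V$ lies in a compact fiber of $\Phi$;
\item[\prp] $\Phi$ is proper as a map onto its image.
\end{itemize}
Clearly \prp{} implies \cpt.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each of \adm{} and \cpt{} is preserved when $H$ and $W$ are enlarged.
\item If $W$ is nondegenerate, then $H^W$ on $\pi\otimes\varpi_V$ and $H$ on $\pi\otimes\varpi_{W^\omega}$ have isomorphic commutants.
Each of \cpt{} and \prp{} is equivalent to the same condition for the moment map of $H$ on $M\times W^\omega$.
\item Each of \adm{} and \cpt{} passes from $(G,V,H,W)$ to $(G,0,H,0)$.
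\end{enumerate}
\end{lemma}
\begin{proof}
Enlarging the group shrinks the commutant and the fibers, which gives (1).
In (2), we have $\varpi_V=\varpi_W\otimes\varpi_{W^\omega}$, and $\Heis(W)$ is irreducible on the first factor.
Up to a polynomial automorphism of the target, $\Phi$ is the product of the isomorphism $W\rightarrow W^*$ and the moment map on $M\times W^\omega$.
For (3), enlarge $W$ to $V$ and apply (2).
\end{proof}

In the next lemma, we either assume $\fh\subset\fp$, or use no parabolic subalgebra and put $U=\{0\}$ and $\Omega^*=\{0\}$.

\begin{lemma}\label{lem:invariant}
Let $W_0\subset W^\omega$ be an $H$-invariant isotropic subspace.
If \adm{} or \cpt{} holds, then every $H$-invariant smooth real function $f$ on $\Omega^*\times W_0^*$ is constant.
\end{lemma}
\begin{proof}
Let the vector group $A=U\times W_0$ act on $\pi\otimes\varpi_V$ and on $M\times V$.
Here $U$ acts on the first factor only, and $W_0$ acts on the second factor through $\Heis(V)$.
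These actions commute with $\Heis(W)$ and are normalized by $H$.
The spectral measure of $A$ is equivalent to the Lebesgue measure on $\Omega^*\times W_0^*$, and the moment map $\mu_A$ is onto this set.

Suppose that $df\neq0$ on a nonempty open set.
The level sets of $f$ meet this set in null sets.
So $\arctan f$ defines a self-adjoint operator in the commutant of $H^W$ whose spectrum is not pure point, and \adm{} fails.

The function $f\circ\mu_A$ is $H^W$-invariant, so its Hamiltonian flow preserves the fibers of $\Phi$.
Its trajectory through a point $y$ is the orbit of the line in $A$ spanned by $df(\mu_A(y))$.
Since $A$ acts properly, the trajectory is unbounded whenever this vector is nonzero.
Thus \cpt{} fails as well.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Suppose that $(G,0,H,0)$ satisfies \cpt.
Then every hyperbolic element $y\in\fg$ that normalizes $\fh$ belongs to $\fh$.
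\end{lemma}
\begin{proof}
Take $\xi$ such that $\Phi^{-1}(\xi)$ is nonempty and compact.
Since the action is proper, the stabilizer $H_\xi$ is compact.
By complete reducibility, some $y_1\in y+\fh$ commutes with $\fh_\xi$.
Then $\xi\circ\ad y_1$ vanishes on $\fh_\xi$, and hence is tangent to the $H$-orbit of $\xi$.
So some $y_2\in y+\fh$ fixes $\xi$.
The group $\exp\R y_2$ preserves $\Phi^{-1}(\xi)$, and therefore $y_2$ is elliptic.
In the algebraic quotient of the normalizer of $\fh$ by $\fh$, the image of $y$ is thus both hyperbolic and elliptic, and hence zero.
\end{proof}

We say that $\sQ$ is \emph{adapted} to a maximal parabolic subalgebra $\fp=\fl\oplus V_P\oplus U$ if the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fh=\fh^0\oplus W_P\oplus U$ with $\fh^0\subset\fl$ and $W_P\subset V_P$;
\item The projection $\fh^0\rightarrow\fg(\Omega)$ is surjective;
\item $V^{-1/2}\oplus V^{1/2}\subset W$.
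\end{enumerate}
In this case we define
\begin{align*}
\sQ^\flat:=(G^\flat,\ V\oplus V_P,\ H^\flat,\ W\oplus W_P),\quad H^\flat:=H\cap G^\flat.
\end{align*}
The group $H^\flat$ is connected because $\Omega^*$ is simply connected.
By Lemma \ref{lem:positive} and the inclusion $\cC^\flat\subset\cC$, this is again a quadruple.

\begin{proposition}\label{prop:reduction}
Suppose that $\sQ$ is adapted to $\fp$.
Then the commutants attached to $(\sQ,\pi)$ and to $(\sQ^\flat,\pi^\flat)$ are isomorphic, compatibly with direct sums in $\pi$.
Each of \adm, \cpt{} and \prp{} holds for $(\sQ,\pi,M)$ if and only if it holds for $(\sQ^\flat,\pi^\flat,M^\flat)$.
\end{proposition}
\begin{proof}
We first remove the action of $W_P\oplus U$ on $V$.
Let $Y\in W_P\oplus U$.
Then $YV^{-1/2}\subset W$ by (c) and the invariance of $W$, and $Y(V^0\oplus V^{1/2})\subset V^{1/2}\subset W$.
Hence $YV\subset W$, and so $YW^\omega=\{0\}$.
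Consequently $\varpi_V(\exp Y)$ commutes with $\Heis(W^\omega)$, and lies in the von Neumann algebra generated by $\Heis(W)$.
Likewise $\mu_V(v)(Y)$ depends only on $\omega(\cdot,v)|_W$.
We may therefore let $H$ act on $V$ through its projection to the Levi subgroup.
This leaves the commutant unchanged, and changes $\Phi$ only by a polynomial automorphism of the target.

Now $U$ acts trivially on $\varpi_V$, and $H$ is transitive on $\Omega^*$ by (b).
By Proposition \ref{prop:quantum} and Mackey's theorem, the commutant is that of the stabilizer of $x$ acting on $\pi^\flat\otimes\varpi_{V_P}\otimes\varpi_V$.
This stabilizer acts through $H^\flat\ltimes\Heis(W\oplus W_P)$, which proves the first assertion.

Let $\mathfrak m$ be a complement of the stabilizer $\fh_x$ in $\fh$, and put $Z=\mu_U^{-1}(x)\times V$.
The pairing $\langle x,[\cdot,\cdot]\rangle$ between $\mathfrak m$ and $U$ is nondegenerate.
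So on each $U$-orbit in $Z$, the $\mathfrak m^*$-component of $\Phi$ is an affine bijection onto $\mathfrak m^*$, and the other components are constant.
Choosing a smooth section of $H\rightarrow\Omega^*$, we obtain diffeomorphisms
\begin{align*}
M\times V\simeq\Omega^*\times Z\simeq\Omega^*\times\mathfrak m^*\times(M^\flat\times V_P\times V)
\end{align*}
from Proposition \ref{prop:classical}.
The same section trivializes the part of the target lying over $\Omega^*$.
In these coordinates, $\Phi$ is the product of the identity of $\Omega^*\times\mathfrak m^*$ and the moment map of $\sQ^\flat$.
This proves the remaining assertions.
\end{proof}

When $H$ is reductive, we choose the Cartan decomposition so that $\fh=\fk_H\oplus\fs_H$ with $\fk_H\subset\fk$ and $\fs_H\subset\fs$.

\begin{definition}\label{def:aligned}
A quadruple is \emph{terminal} if $H$ is reductive, $W$ is nondegenerate, and
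\begin{align}\label{eq:noinvariant}
S(\fs\oplus W^\omega)^{K_H}=\C.
\end{align}
It is \emph{aligned} if a finite, possibly empty, sequence of steps $\sQ\mapsto\sQ^\flat$ leads from it to a terminal quadruple.
A subgroup $H\subset G$ is \emph{aligned} if $(G,0,H,0)$ is.
\end{definition}

Each step adds an orthogonal summand to $W$.
Hence $W$ is nondegenerate in every aligned quadruple.

\section{Reductive subgroups}\label{sect:reductive}
In this section, we prove the following theorem, which starts the induction.
When $V=0$, the description of the admissible restrictions and its relation to properness go back to \cite{Ko,DV,Pa1}.
We give a complete argument because we need to allow a Weil representation and to assume only \cpt.

\begin{theorem}\label{th:reductive}
Let $H$ be reductive.
If $\sQ$ is terminal, then \adm{} and \prp{} hold for all $\pi$ and $M$.
If \adm{} holds for some $\pi$, or \cpt{} holds for some $M$, then $\sQ$ is terminal.
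\end{theorem}

The next lemma uses the standard fact that a Toeplitz operator on a bounded domain determines its symbol; see \cite{DOQ} for its role in branching problems.

\begin{lemma}\label{lem:complex}
Let $H$ be reductive.
If \adm{} or \cpt{} holds, then $\fs_H$ is a complex subspace of $\fs$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(3), we may assume $V=0$.
The algebra $\fh$ is the sum of an ideal contained in $\fk$ and of ideals $\fh_1$, each of which is either noncompact simple or a line in $\fs$.

Suppose first that $\fh_1$ contains a nonzero element of $\cC$.
This element pairs positively with $z$, so $\fh_1$ is simple.
Its average over $K_H$ is a nonzero element $Y\in\cC$ of the center of $\fh_1\cap\fk$.
We have $(\ad Y)^2=-c^2$ on $\fh_1\cap\fs$ for some $c>0$.
By Theorem \ref{th:cone}(3), $\ad Y=cJ$ on this subspace, which is therefore complex.
It remains to derive a contradiction from $\fh_1\cap\cC=\{0\}$.

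Assume \cpt.
If $\fh_1$ is a line, it generates a closed noncompact central subgroup that preserves every fiber, which is impossible.
So let $\fh_1$ be simple, with Iwasawa subalgebra $\mathfrak a_1\oplus\mathfrak n_1$.
By Lemma \ref{lem:triangular}, there is $m\in M$ such that $\xi=\mu(m)|_{\fh_1}$ vanishes on $\mathfrak n_1$ but not on $\mathfrak a_1$.
Regard $\xi$ as an element of $\fh_1$.
It lies in a minimal parabolic subalgebra and has a nonzero $\mathfrak a_1$-component, so its hyperbolic part is nonzero.
This remains true for all points near $m$.
At each such point, the unbounded group $\exp\R\xi$ preserves the fiber, contradicting \cpt.

Assume \adm.
We may suppose that $\pi$ is irreducible, and we realize it on holomorphic sections over $D$.
For $y\in D$, define $T_y$ by
\begin{align*}
(T_ys,s')=\int_H(s(gy),s'(gy))\,dg.
\end{align*}
By the sub-mean value inequality and the properness of the action, $T_y$ is a bounded positive operator commuting with $H$.

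Let $o\in D$ be the origin.
By polar decomposition, $(\ker T_o)^\perp$ embeds in the space of $L^2$ sections of a homogeneous vector bundle of finite rank over $H/K_H$.
It is admissible, and hence a sum of discrete series representations.
A given $K_H$-type occurs in only finitely many of these, each time with finite multiplicity, by Harish-Chandra's theorem (see \cite[Chapter XII]{Kn}).
Thus $(\ker T_o)^\perp$ has finite length, and its commutant is finite-dimensional.

Take $X\in\fh_1\cap\fs$ nonzero.
Then $JX\notin\fs_H$, since otherwise $[JX,X]$ would be a nonzero element of $\fh_1\cap\cC$.
Extend the curve $t\mapsto\exp(tX)o$ to a holomorphic map $\gamma$ from a small disc to $D$.
The curve $t\mapsto\gamma(it)$ is not tangent to $Ho$ at $o$.
So it contains points $y_1,y_2,\dots$ in distinct $H$-orbits.
A section that vanishes on $Ho$ vanishes on every $H$-translate of $\gamma$, and hence $\ker T_o\subset\ker T_{y_j}$.
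It follows that there is a nontrivial finite relation $\sum c_jT_{y_j}=0$.

Let $s$ be a nowhere vanishing $L^2$ section, for instance a constant in the Harish-Chandra trivialization.
Applying the relation to $f_1s$ and $f_2s$, for holomorphic polynomials $f_1$ and $f_2$, we get
\begin{align*}
\sum_jc_j\int_H(f_1\overline{f_2})(gy_j)\,|s(gy_j)|^2\,dg=0.
\end{align*}
The functions $f_1\overline{f_2}$ span a dense subspace of $C(\overline D)$.
So we have a linear relation among nonzero finite measures carried by disjoint orbits, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reductive}]
Suppose that $\sQ$ is terminal, and put $N=\fs\oplus W^\omega$.
By Lemma \ref{lem:basic}(2), it suffices to consider $H$ acting on $\pi\otimes\varpi_{W^\omega}$ and on $M\times W^\omega$.
The restriction of this representation to $K_H$ is the completion of
\begin{align}\label{eq:Ktypes}
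S(N)\otimes E\otimes\chi_{W^\omega}.
\end{align}
Each isotypic component is finitely generated over $S(N)^{K_H}=\C$.
So the representation is admissible under $K_H$, and hence under $H$.

Suppose that $(m_n,v_n)\to\infty$ in $M\times W^\omega$ while the moment map of $K_H$ stays bounded.
Divide it by $|\mu(m_n)|+|v_n|^2$ and pass to a limit.
By Lemma \ref{lem:asymptotic}, we obtain a nonzero $(X,v)\in N$ such that $\mu_\fs(X)+\mu_V(v)$ vanishes on $\fk_H$.
By the Kempf--Ness theorem \cite{KN}, the orbit of $(X,v)$ under $(K_H)_\C$ is closed.
It is therefore separated from the origin by an invariant polynomial, contrary to \eqref{eq:noinvariant}.
Thus the moment map of $K_H$ is proper, and \prp{} follows.

Conversely, assume \adm{} or \cpt.
By Lemma \ref{lem:complex}, $H$ is Hermitian and its cone $\cC_H$ is contained in $\cC$.
Let $z_H\in\cC_H$ be its distinguished element.
Write $\fh=\fh_{nc}\oplus\fk_0$, where $\fh_{nc}$ is the sum of the noncompact simple ideals and $\fk_0\subset\fk$ is the complementary ideal.

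The form $\omega(z_Hv,v)$ is positive semi-definite on $V$, and it vanishes on the invariant isotropic subspace $W_0=W\cap W^\omega$.
Hence $z_HW_0=\{0\}$, and so $\fh_{nc}$ acts trivially on $W_0$.
Then $H$ preserves a positive definite quadratic form on $W_0^*$, and Lemma \ref{lem:invariant} gives $W_0=\{0\}$.
Thus $W$ is nondegenerate, and we again consider $\pi\otimes\varpi_{W^\omega}$ and $M\times W^\omega$.

It remains to prove \eqref{eq:noinvariant}.
The eigenvalues of $z_H$ on $N$ lie in $i[0,\infty)$.
Hence all the invariants lie in $S(N_0)$, where $N_0=\fs_0\oplus V_0$ is the kernel of $z_H$.
We claim that $\fh_{nc}$ annihilates $N_0$.
For $v\in V_0$, the functional $\mu_V(v)$ is nonnegative on $\cC_H$ and vanishes at $z_H$, which is an interior point of $\cC_H$ in $\fh_{nc}$.
So $\omega(Yv,v)=0$ for all $Y\in\cC_H$, and $Yv=0$ by semi-definiteness.
For $X\in\fs_0$, the component of $X$ in $\fs^-$ has $z_H$-weight zero and is annihilated by $\fs_H^-$.
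The $\fh_{nc}$-module that it generates has only nonnegative $z_H$-weights, and their sum is zero.
So this module is trivial, and the claim follows.

Suppose that $S(N_0)^{K_H}\neq\C$.
The lowest eigenspace of $z_H$ in \eqref{eq:Ktypes} has the form $S(N_0)\otimes E_0$ with $E_0\neq\{0\}$.
It is annihilated by $\fs_H^-$ and contains some $K_H$-type infinitely often.
So the corresponding lowest weight representation of $H$ has infinite multiplicity, and \adm{} fails.

We finally show that every nonempty fiber is noncompact, so that \cpt{} fails too.
Let $G_0$ be the connected centralizer of $\fh_{nc}$ in $G$.
It contains $K_0=\exp\fk_0$, and $\fg_0\cap\fs=\fs_0$ is complex.
Hence $G_0$ is Hermitian, and its cone lies in $\cC$.
Fix $(m,v)\in M\times W^\omega$.
The moment map of $\fh_{nc}$ is constant on the closed set $G_0m\times(v+V_0)$.
The set $\mu(G_0m)|_{\fg_0}$ is an orbit $\cO_0$ in the open dual cone for $G_0$.
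If the fiber through $(m,v)$ were compact, then the moment map of $K_0$ on $\cO_0\times V_0$ would have a nonempty compact fiber.

Take the product of $\cO_0\times V_0$ with a suitable coadjoint orbit of $K_0$.
We get a connected real-analytic K\"ahler manifold $Z$ whose moment map $\nu$ has a nonempty compact zero fiber.
By Theorem \ref{th:cone}(1), $Z$ has an open equivariant holomorphic map to $N_0$.
A nonconstant invariant polynomial on $N_0$ pulls back to a nonconstant $K_0$-invariant holomorphic function $\phi$ on $Z$.

Let $y$ maximize $|\phi|$ on $\nu^{-1}(0)$.
By the {\L}ojasiewicz inequality, the negative gradient flow of $|\nu|^2$ carries every point near $y$ to a limit in $\nu^{-1}(0)$ (see \cite{Le}).
The function $\phi$ is constant along this flow, which is tangent to the complexified orbits.
So $|\phi|$ has a local maximum at $y$, a contradiction.
\end{proof}

\section{Admissibility and weak properness}\label{sect:general}
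In this section, we complete the induction and prove Theorem \ref{th:main}.

\begin{theorem}\label{th:general}
If a quadruple $\sQ$ is aligned, then \adm{} and \prp{} hold for all $\pi$ and $M$.
If \adm{} holds for some $\pi$, or \cpt{} holds for some $M$, then $\sQ$ is aligned.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop:reduction} and Theorem \ref{th:reductive}.
We prove the second by induction on $\dim G$.
By Theorem \ref{th:reductive}, we may assume that $H$ is not reductive.
Then $\fh$ is contained in a proper parabolic subalgebra, by the Borel--Tits theorem \cite{BT}.
Among the maximal parabolic subalgebras $\fp\supset\fh$, choose one for which $\dim U$ is minimal.
It suffices to show that $\sQ$ is adapted to $\fp$ for a suitable choice of $\fl$.
Indeed, $\sQ^\flat$ is then aligned by Proposition \ref{prop:reduction} and the induction hypothesis.

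\emph{Step 1: $\fh$ maps onto $\fg(\Omega)$.}
The image $R$ of $H$ in $GL(U)$ is closed and acts properly on $\Omega^*$.
If it were not transitive, there would be a nonconstant invariant smooth function on $\Omega^*$, contrary to Lemma \ref{lem:invariant}.
So $R$ is transitive.
If $R$ were not reductive, it would stabilize a proper nonzero face of $\overline\Omega$.
By Theorem \ref{th:parabolic}(5), this contradicts the choice of $\fp$.
Hence the Lie algebra of $R$ is stable under a Cartan involution of $\fg(\Omega)$.
By transitivity, it contains the $(-1)$-eigenspace, which generates $\fg(\Omega)$.

\emph{Step 2: we may assume $h\in\fh$.}
Let $\bar\fh$ be the image of $\fh$ in $\fl$.
By Lemma \ref{lem:basic}, the quadruple $(G,0,HN_P,0)$ satisfies \adm{} or \cpt, and it is adapted to $\fp$.
Its reduction is $(G^\flat,V_P,\bar H^\flat,V_P)$, where $\bar\fh^\flat=\bar\fh\cap\fg^\flat$.
By the induction hypothesis, this quadruple is aligned.
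It therefore satisfies \cpt, and so does $(G^\flat,0,\bar H^\flat,0)$.

By Step 1, $\bar\fh$ contains a hyperbolic element $h+y$ with $y\in\fg'$.
Since $h$ is central in $\fl$, the element $y$ is hyperbolic, and $[y,\bar\fh]\subset\bar\fh\cap\fg'\subset\bar\fh^\flat$.
Lemma \ref{lem:normalizer} gives $y\in\bar\fh^\flat$, and hence $h\in\bar\fh$.
So $\fh$ contains an element of $h+V_P+U$.
Every such element is conjugate to $h$ under $N_P$.
After changing $\fl$, we thus have $h\in\fh$ and
\begin{align*}
\fh=\fh^0\oplus W_P\oplus(\fh\cap U).
\end{align*}

\emph{Step 3: $U\subset\fh$.}
By Step 1, $\fh$ acts irreducibly on $U$.
Suppose that $\fh\cap U=\{0\}$.
Then $[W_P,W_P]=\{0\}$, so $W_P$ is isotropic.
The quadruple $(G,0,HU,0)$ satisfies \adm{} or \cpt{} and is adapted to $\fp$.
Its reduction $(G^\flat,V_P,H^\flat,W_P)$ is aligned by the induction hypothesis.
Hence $W_P$ is nondegenerate, and so $W_P=\{0\}$.

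Now $h$ is central in $\fh$.
The restriction of $\pi$ to $\exp\R h$ is contained in a multiple of $L^2(\R)$, so it has no eigenvector.
Moreover, $\exp\R h$ preserves every fiber of the moment map of $H$ on $M$ and acts properly.
Thus $(G,0,H,0)$ satisfies neither \adm{} nor \cpt, contrary to Lemma \ref{lem:basic}(3).

\emph{Step 4: $V^{-1/2}\oplus V^{1/2}\subset W$.}
The subspace $W_0=V^{1/2}\cap W^\omega$ is isotropic and $H$-invariant.
Let $x'\mapsto u(x')$ be an equivariant diffeomorphism from $\Omega^*$ to $\Omega$.
The form $\omega$ identifies $W_0^*$ with a quotient of $V^{-1/2}$.
By Lemma \ref{lem:positive}, $q_{u(x')}$ induces a positive definite quadratic form on this quotient.
These forms define an $H$-invariant smooth function on $\Omega^*\times W_0^*$.
So Lemma \ref{lem:invariant} gives $W_0=\{0\}$.

Since $h\in\fh$, the space $W$ is a sum of eigenspaces of $h$.
Hence $W_0=\{0\}$ means that $V^{-1/2}\subset W$.
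By Step 3 and Lemma \ref{lem:positive}, we also get $V^{1/2}\subset W$.
This completes the proof.
\end{proof}

To pass from weak properness to \cpt, we need to know that the moment image contains strongly regular elements.

\begin{lemma}\label{lem:sr}
The set $p^{-1}(\Upsilon)$ has full measure in $\cO_\pi$.
\end{lemma}
\begin{proof}
Since $\Upsilon$ is Zariski open and $\cO_\pi$ is a connected real-analytic manifold, it suffices to show that $p^{-1}(\Upsilon)$ is nonempty.
Take a point $m$ of principal orbit type for $H$, and put $\xi=p(m)$.
The identity component $T$ of its stabilizer is a compact torus.
Write $\fh=\mathfrak z\oplus\mathfrak r$, where $\mathfrak z$ is the centralizer of $\mathfrak t$ and $\mathfrak r=[\mathfrak t,\fh]$.
Since $\mathfrak z$ is algebraic, it is a direct sum of ideals $\mathfrak t\oplus\mathfrak z'$.
We identify $\mathfrak z^*=\mathfrak t^*\times\mathfrak z'^*$ with the annihilator of $\mathfrak r$.

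The torus $T$ acts trivially on the normal space of $Hm$.
So $\mathfrak r\cdot m$ is the sum of the nontrivial isotypic components of $T_m\cO_\pi$, and hence is symplectic.
Thus $\xi([\cdot,\cdot])$ is nondegenerate on $\mathfrak r$.
The image of $dp_m$ is the annihilator of $\mathfrak t$.
Hence $p$ maps a neighborhood of $m$ in the fixed submanifold of $T$ onto a neighborhood of $\xi$ in $\{\xi|_{\mathfrak t}\}\times\mathfrak z'^*$.

For $(\nu,\xi')\in\mathfrak z^*$ close to $\xi$, the stabilizer in $\fh$ is $\mathfrak t\oplus\mathfrak z'_{\xi'}$, which does not depend on $\nu$.
The $H$-orbits of these elements fill an open subset of $\fh^*$, by the nondegeneracy on $\mathfrak r$.
So one of them, say $(\nu,\xi')$, is strongly regular.
Then $(\xi|_{\mathfrak t},\xi')\in p(\cO_\pi)$ has the same stabilizer, and it is strongly regular too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
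Apply Theorem \ref{th:general} to $(G,0,H,0)$, with $M=\cO_\pi$ and with $M=D$.
This shows that (i), (iii), (iv) and (v) are equivalent, and that they are also equivalent to \cpt{} for $\cO_\pi$.
Clearly (iii) implies (ii).
By Lemma \ref{lem:sr}, (ii) implies \cpt{} for $\cO_\pi$.
\end{proof}

\section{Branching laws}\label{sect:branching}
In this section, we prove Theorem \ref{th:main2} and apply the criterion to groups of affine transformations of Siegel domains.

\subsection{The multiplicity formula}\label{sub:branching}
Let $H$ be aligned.
Fix a sequence of steps leading from $(G,0,H,0)$ to a terminal quadruple $(G_t,V_t,H_t,W_t)$.
At each step, the quotient $H/H^\flat$ is contractible.
So a maximal compact subgroup $K_H$ of $H_t$ is also maximal compact in $H$.
By Theorem \ref{th:general} and Lemma \ref{lem:complex}, $H_t$ is Hermitian and $\fs_{H_t}$ is a complex subspace of $\fs_t$.
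We define
\begin{align*}
N_H:=(\fs_t/\fs_{H_t})\oplus W_t^\omega.
\end{align*}

\begin{proof}[Proof of Theorem \ref{th:main2}]
The module $V_t$ is the sum of the modules $V_P$ arising at the successive steps.
Hence Proposition \ref{prop:quantum} leads from $\pi$ to a representation $\pi_t\in\mathcal H(G_t)$ whose lowest types form $E\otimes\chi_{V_t}^{-1}$.
By Proposition \ref{prop:reduction} and Lemma \ref{lem:basic}(2), the commutant of $\pi|_H$ is isomorphic to that of
\begin{align*}
\rho:=(\pi_t\otimes\varpi_{W_t^\omega})|_{H_t}.
\end{align*}
This gives a bijection between their irreducible constituents that preserves multiplicities.
The isomorphism is compatible with direct sums in $\pi$.
So the constituent of $\pi|_H$ corresponding to a given constituent of $\rho$ does not depend on $\pi$.
It is square-integrable, since $\pi|_H$ is contained in a multiple of $L^2(H)$.

The representation $\rho$ is admissible and is contained in a multiple of $L^2(H_t)$, and $-i\,d\rho(z_{H_t})$ is bounded below.
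So $\rho$ is a sum of holomorphic discrete series representations.
Let $F$ be the sum of their lowest $K_H$-types.
Comparing with \eqref{eq:Ktypes} and using $\chi_{V_t}=\chi_{W_t}\chi_{W_t^\omega}$, we obtain
\begin{align*}
S(\fs_{H_t})\otimes F\simeq S(\fs_{H_t})\otimes S(N_H)\otimes E\otimes\chi_{W_t}^{-1}.
\end{align*}
All multiplicities here are finite.
The weights of $z_{H_t}$ form a discrete set that is bounded below, and the weight on $\fs_{H_t}$ is $1$.
By induction on the weight, we can therefore cancel $S(\fs_{H_t})$, and we get $F\simeq S(N_H)\otimes E\otimes\chi_{W_t}^{-1}$.

Let $\sigma_\delta$ be the representation of $H$ corresponding to the holomorphic discrete series representation of $H_t$ with lowest type $\delta\otimes\chi_{W_t}^{-1}$.
Then the asserted formula follows.
\end{proof}

\subsection{Examples}
We first return to the groups $G^W$ of \cite{Ar}.

\begin{example}\label{ex:siegel}
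Realize an irreducible domain $D$ as a Siegel domain of the second kind in $U_\C\times V_P$.
Its connected affine automorphism group is, up to a finite kernel, a group $P$ as in Theorem \ref{th:parabolic} with $G^\flat$ compact.
For a real subspace $W\subset V_P$, the group $G^W=\exp(W\oplus U)$ violates Step 1 in the proof of Theorem \ref{th:general}.
So no holomorphic discrete series representation is admissible under it.

Let $H^0$ be an algebraic subgroup of the Levi subgroup that preserves $W$ and whose Lie algebra maps onto $\fg(\Omega)$.
Put $H=H^0\ltimes G^W$.
Then $(G,0,H,0)$ is adapted to $\fp$, and $K_H$ is the stabilizer of $x$ in $H^0$.
By Proposition \ref{prop:reduction} and Theorem \ref{th:reductive}, $\pi|_H$ is admissible if and only if $\omega_x$ is nondegenerate on $W$ and $S(W^\omega)^{K_H}=\C$.
In this case $N_H=W^\omega$.
\end{example}

\begin{example}\label{ex:ball}
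In Example \ref{ex:siegel}, let $D$ be the unit ball of $\C^3$, so that $U=\R$ and $V_P=\C^2$.
Let $H^0$ be the product of the dilation group and the circle acting on $\C^2$ by $(w_1,w_2)\mapsto(tw_1,t^{-1}w_2)$.
For $0<c<1$, put
\begin{align*}
W=\{(w,c\overline w)\mid w\in\C\},\quad\text{so that}\quad W^\omega=\{(c\overline w,w)\mid w\in\C\}.
\end{align*}
The space $W$ is nondegenerate, and the circle acts on $N_H=W^\omega$ by a nontrivial character.
Hence every holomorphic discrete series representation of $SU(3,1)$ is admissible under $H$, and the restriction is multiplicity-free when $\dim E=1$.

All $H$-orbits but one have real dimension $5$.
The remaining orbit has tangent space $U_\C\oplus W$ at a fixed point of the circle, and this space is not complex.
Thus $H$ has no complex orbit in $D$.
\end{example}

\end{document}
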